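# KdV-type equations versus Boussinesq's equations for uneven bottom – rigorous bounds for slopes of any shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the amplitude of a soliton that has crossed an uneven bottom, without assuming that the slope is gentle or the depth change small. The generalized KdV equation and the Boussinesq system compared numerically by Karczewska and Rozmej are reduced, with an error estimate, to the KdV equation with a variable gain $G$. Johnson's equation has the same form. For every bottom, the leading soliton keeps at least the fraction $1-\Gamma^2/8$ of the wave energy, where $\Gamma$ is the total variation of $\ln G$. The constant $1/8$ cannot be replaced by $1/9$. Among monotone bottoms, the abrupt step maximizes the Hamiltonian. In the long-wave limit, a monotone rise of relative height $d$ changes the amplitude by at most $d^2/8$ in the single equation and by at least $d/2$ in the Boussinesq system. The two models predict fission on slopes of opposite sign.

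**Keywords:** KdV-type equations, Boussinesq equations, uneven bottom, shoaling, soliton fission

## I. Introduction – the concept of the study

Solitary waves keep their shape only while the medium is uniform. In shallow water the usual non-uniformity is the bottom, and the basic question is how high the wave will be beyond a slope.

Two limits have long been understood. On a very gentle slope the amplitude follows Boussinesq's adiabatic law $D^{-1}$, where $D$ is the depth ratio [1,2]. On a short slope the wave grows by Green's law $D^{-1/4}$ and then splits into solitons [3,4]. Both limits are described by the variable coefficient KdV equation of Kakutani and Johnson [5,6]. Other slopes have been studied by perturbation theory [7,8] and numerically, e.g., in [9].

The rigorous results known to us need a slow or weak inhomogeneity. Dejak and Sigal [10], Holmer [11] and Muñoz [12] treated KdV-type equations with slowly varying coefficients. De Laire et al. [13] treated Boussinesq solitary waves over a small, slowly varying bottom. The closest work is that of Westdorp and Hupkes [14], who proved the adiabatic law for the KdV equation with small multiplicative forcing, allowing a large total change of amplitude.

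Karczewska and Rozmej [15] compared KdV-type equations for an uneven bottom with the Boussinesq systems from which they were derived. In their simulations the bottom affected a soliton much more strongly in the systems than in the single equations. The size of the difference and its dependence on the bottom profile were not determined.

We prove this observation for gravity waves in the KdV and Gardner cases, and determine the difference to leading order. The main new results are two bounds for the KdV equation with a variable gain (Theorems 2 and 3). They have explicit constants and contain no small parameter. They therefore cover all slopes between the two classical limits, also for Johnson's equation.

Section II recalls the models, and Section III reduces them to one equation. Arbitrary bottoms are treated in Section IV and monotone ones in Section V. Section VI compares the models, Section VII concerns non-soliton initial conditions, and Section VIII contains the conclusions.

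## II. Wave equations for an uneven bottom

The models of [15] contain the nonlinearity parameter $\alpha$, the dispersion parameter $\beta$ and the bottom $\delta h$. By rescaling the unknowns and the variables $x,t$, we may assume that $\alpha=\beta=\varepsilon$ and that the incident soliton is $\frac43\operatorname{sech}^2x$. Put $D=1-\delta h$. The generalized KdV equation reads

$$\eta_t+c\eta_x+\tfrac12c_x\eta+\tfrac32\varepsilon\eta\eta_x+\tfrac16\varepsilon\eta_{3x}=0,\qquad c=\tfrac12(1+D),\tag{1}$$

and the Boussinesq system is

$$\eta_t+\left(Dw+\varepsilon\eta w-\tfrac16\varepsilon w_{2x}\right)_x=0,\tag{2}$$

$$w_t+\eta_x+\varepsilon ww_x-\tfrac12\varepsilon w_{2xt}=0.\tag{3}$$

Without surface tension, the Gardner case of [15] has the same system. Its single equation is (1) with the extra term $-\frac38\varepsilon^2\eta^2\eta_x$.

We take $h$ to be any smooth function of $X=\varepsilon x$ that vanishes for $X\le0$ and is constant for large $X$. We assume $D>1/3$. The variable $X$ measures the distance over which a KdV wave evolves. A slope that is long in $X$ is adiabatic, and one that is short in $X$ acts as a step.

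Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and scalar product of $L^2(\mathbb R)$.

## III. Case $\alpha=\beta=\varepsilon$ – reduction to a common equation

### A. The reduced equation

Let $c$ be as in (1) for the single equation, and $c=\sqrt D$ for the system. We seek $\eta=U(\xi,X)$ with

$$\xi=\frac1\varepsilon\int_0^X\frac{dX'}{c}-t,\qquad \partial_t=-\partial_\xi,\qquad \partial_x=c^{-1}\partial_\xi+\varepsilon\partial_X .$$

For the system we also put $w=U/c+\varepsilon W$. The terms of order one cancel, and the terms of order $\varepsilon$ in (2)–(3) give

$$(cU)_X+cW_\xi+\frac{2UU_\xi}{c^2}-\frac{U_{3\xi}}{6c^4}=0,\qquad W_\xi=U_X+\frac{UU_\xi}{c^3}+\frac{U_{3\xi}}{2c^3}.\tag{4}$$

Eliminating $W$, or substituting directly in (1), we obtain

$$U_X+\frac{c'}{2c}U+\nu UU_\xi+\mu U_{3\xi}=0,\qquad U(\xi,0)=\tfrac43\operatorname{sech}^2\xi .\tag{5}$$

The coefficients are listed below. The third row is Johnson's equation [6], the formal reduction of the Euler equations. The last two columns are

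$$G=\frac{\nu}{9\mu\sqrt c},\qquad a_*=\frac{G^{1/3}}{\sqrt c}.$$

| model | $c$ | $\nu$ | $\mu$ | $G$ | $a_*$ |
|---|---|---|---|---|---|
| single equation | $\frac{1+D}2$ | $\frac3{2c^2}$ | $\frac1{6c^4}$ | $c^{3/2}$ | $1$ |
| Boussinesq | $\sqrt D$ | $\frac3{2c^3}$ | $\frac{3D-1}{12c^5}$ | $\frac{2D^{3/4}}{3D-1}$ | $\left(\frac2{3D-1}\right)^{1/3}$ |
| Johnson | $\sqrt D$ | $\frac3{2c^3}$ | $\frac c6$ | $D^{-9/4}$ | $D^{-1}$ |

With $u=\frac32G\sqrt c\,U$ and $T=\int_0^X\mu\,dX'$, all three become

$$u_T+6uu_\xi+u_{3\xi}=\gamma u,\qquad \gamma=\dot G/G,\qquad u(\xi,0)=Q=2\operatorname{sech}^2\xi ,\tag{6}$$

where the dot denotes $d/dT$ and $G(0)=1$. The function $v=u/G$ satisfies

$$v_T+6Gvv_\xi+v_{3\xi}=0.\tag{7}$$

The gain $G$ is a strictly increasing function of $D$ in the first row and a strictly decreasing one in the other two. Hence monotone bottoms correspond to monotone $G(T)$. Every smooth $G(T)$ with admissible values comes from some bottom.

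Equation (6) has a global solution in the Schwartz class. The proof for KdV [16] applies, with Gronwall's inequality in place of the conservation laws; see also [14, Sec. 2].

### B. Error estimate

We use the standard combination of an approximate solution and an energy estimate (cf. [17,18]). Fix $h$, $L>0$ and a range $0\le\delta\le\delta_0$ in which $D>1/3$. Constants depend only on these data. Let $0\le t\le L/\varepsilon$ and $\Delta=\varepsilon+\delta\sqrt\varepsilon$. Assume that the initial values of $\eta$ and $w$ differ from $\frac43\operatorname{sech}^2x$ by $O(\varepsilon)$ in $H^5$, as they do in [15].

*Approximate solution.* Choose $X_1\ge L$ with $\int_0^{X_1}dX/c\ge L+1$. Multiply $U$ by a smooth, compactly supported function of $X$ equal to 1 on $[-1,X_1]$. Outside this interval $|\xi|\ge1/\varepsilon$, so the cut-off produces errors smaller than any power of $\varepsilon$.

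Solving (4) for $W$ requires a primitive of $U$, which does not decay. This is related to the reflected wave [2]. We use a damped primitive instead:

$$P=-\int_\xi^\infty e^{\varepsilon(\xi-\xi')}U(\xi',X)\,d\xi',\qquad W=-\frac{c'}{2c}P+\frac{c^{-3}-\nu}{2}U^2+\left(\frac1{2c^3}-\mu\right)U_{2\xi}.\tag{8}$$

Since $P_\xi=U+\varepsilon P$, equations (4) hold up to multiples of $\varepsilon c'P$. The function $P$ and its derivatives are bounded. By Young's inequality, their suprema over $X$ have norms $O(\varepsilon^{-1/2})$ in $L^2(d\xi)$. At fixed $t$ we have $d\xi=dx/c$, so the same bound holds in $L^2(dx)$.

Put $\eta^a=U$ and $w^a=U/c+\varepsilon W$. Every term left over in (2)–(3) carries a factor $\varepsilon^2$, and $P$ always comes with a derivative of $c$, which is $O(\delta)$. The residuals $F_1,F_2$ are therefore $O(\varepsilon\Delta)$ in $H^3$. The initial error is $O(\Delta)$ in $H^5$.

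*Energy estimate.* Let $\rho=\eta-\eta^a$, $r=w-w^a$ and

$$Y=D+\varepsilon\eta,\qquad \mathcal A=Y-\tfrac\varepsilon6\partial_x^2,\qquad \mathcal B=1-\tfrac\varepsilon2\partial_x^2 .$$

Then

$$\rho_t+(\mathcal Ar)_x+\varepsilon(w^a\rho)_x=-F_1,\qquad \mathcal Br_t+\rho_x+\varepsilon(wr_x+w^a_xr)=-F_2 .$$

We work on a time interval where $\|\rho\|_{H^3}+\|r\|_{H^3}+\varepsilon\|r\|_{H^5}\le1$. There $Y\ge1/4$ for small $\varepsilon$, and $Y_x,Y_{2x},Y_t$ are $O(\varepsilon)$ uniformly; for $Y_t$ use (2). With $\rho_k=\partial_x^k\rho$ and $r_k=\partial_x^kr$, define

$$E=\sum_{k=0}^3\left(\|\rho_k\|^2+\langle\mathcal Br_k,\mathcal Ar_k\rangle\right).$$

Integration by parts shows that $E$ is uniformly equivalent to $\|\rho\|_{H^3}^2+\|r\|_{H^3}^2+\varepsilon\|r\|_{H^4}^2+\varepsilon^2\|r\|_{H^5}^2$. Differentiating the error equations gives

$$\partial_t\rho_k+(\mathcal Ar_k)_x+\varepsilon w\rho_{k+1}=f_k,\qquad \mathcal B\partial_tr_k+\rho_{k+1}+\varepsilon wr_{k+1}=g_k,\tag{9}$$

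with $\|f_k\|+\|g_k\|\le C\varepsilon(\sqrt E+\Delta)$. Indeed, apart from the residuals, each term in $f_k,g_k$ contains $\varepsilon$ or an $x$-derivative of $D$, and no derivative of $\rho$ or $r$ of order above three. Next,

$$\frac{dE}{dt}=\sum_k\Big(2\langle\rho_k,\partial_t\rho_k\rangle+2\langle\mathcal B\partial_tr_k,\mathcal Ar_k\rangle+\langle[\mathcal A,\mathcal B]r_k,\partial_tr_k\rangle+\langle\mathcal Br_k,Y_tr_k\rangle\Big).$$

After inserting (9), the terms $\langle\rho_k,(\mathcal Ar_k)_x\rangle$ and $\langle\rho_{k+1},\mathcal Ar_k\rangle$ cancel. The transport terms give

$$\varepsilon\int\left(w_x\rho_k^2+(Yw)_xr_k^2-\tfrac\varepsilon6w_xr_{k+1}^2\right)dx=O(\varepsilon E).$$

The commutator is $[\mathcal A,\mathcal B]=\varepsilon Y_x\partial_x+\frac\varepsilon2Y_{2x}$, so $\|[\mathcal A,\mathcal B]r_k\|\le C\varepsilon^{3/2}\sqrt E$. Since $\mathcal B^{-1}\partial_x$ has norm at most $\varepsilon^{-1/2}$, we have $\|\partial_tr_k\|\le C(\varepsilon^{-1/2}\sqrt E+\varepsilon\Delta)$. The last term is $O(\varepsilon E)$. Altogether,

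$$\frac{dE}{dt}\le C\varepsilon\left(E+\Delta\sqrt E\right).$$

Gronwall's inequality gives $\sqrt E\le C\Delta$, so the assumed bound persists up to $t=L/\varepsilon$.

For existence, put $z=\mathcal Bw$. The system becomes

$$\eta_t+\varepsilon w\eta_x+\tfrac13z_x=(\tfrac13-Y)w_x-D_xw,\qquad z_t+\eta_x=-\varepsilon ww_x .$$

For fixed $\varepsilon$ this is a symmetrizable hyperbolic system with right-hand sides of lower order. Its solution exists as long as $(\eta,z)$ stays bounded in $H^3$.

For (1) no corrector is needed, and the residual is $O(\varepsilon^2)$. The linear part is skew-adjoint, and its commutators with $\partial_x^k$ contain $x$-derivatives of $c$, which are $O(\varepsilon)$. The usual $H^3$ estimate therefore gives the same differential inequality for $E=\|\rho\|^2_{H^3}$. The Gardner term adds only $O(\varepsilon^2)$ to the residual and to the growth rate. We have proved the following.

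**Theorem 1.** *For small $\varepsilon$, the solutions of (1), with or without the Gardner term, and of (2)–(3) exist for $0\le t\le L/\varepsilon$. On this interval*

$$|\eta(x,t)-U(\xi,\varepsilon x)|\le C(\varepsilon+\delta\sqrt\varepsilon)\qquad\text{for }0\le\varepsilon x\le L .$$

### C. Solitons contained in the wave

Integration of (6) gives

$$\int u\,d\xi=4G,\qquad \|u\|^2=\tfrac{16}3G^2 .\tag{10}$$

Let $-\kappa_j^2$, with $\kappa_1>\dots>\kappa_n>0$, be the eigenvalues of $-\partial_\xi^2-u$, and put $\kappa=\kappa_1$. In the trace formulas of Zakharov and Faddeev [19], each contribution of the continuous spectrum has a definite sign. For any real Schwartz function $u$ they imply

$$\sum_j\kappa_j\ge\frac14\int u,\qquad \sum_j\kappa_j^3\le\frac3{16}\|u\|^2,\qquad \sum_j\kappa_j^5\ge I(u):=\frac5{32}\int\left(u^3-\tfrac12u_\xi^2\right).\tag{11}$$

In particular, $n\ge1$ for solutions of (6). The KdV Hamiltonian is a positive multiple of $-I$.

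The eigenvalues are simple, and the KdV terms do not move them. Let $\psi_j$ be the normalized eigenfunctions and $K_j=\|\psi_j'\|^2$. First-order perturbation theory gives the exact identity [7,8]

$$\frac{d}{dT}\kappa_j^2=\gamma\int u\psi_j^2=\gamma\,(\kappa_j^2+K_j).\tag{12}$$

Beyond the slope $\gamma=0$. As $T\to\infty$, the solution approaches the sum of the solitons $2\kappa_j^2\operatorname{sech}^2(\kappa_j\xi-4\kappa_j^3T-p_j)$, uniformly in each region $\xi\ge\sigma T$ with $\sigma>0$ [20]. The ratio of the leading outgoing amplitude to the incident amplitude is thus

$$a=\frac{\kappa^2}{G\sqrt c}=a_*\left(\frac{\kappa^3}{G^2}\right)^{2/3}.\tag{13}$$

By Theorem 1, this is the amplification recorded at the position $X$ when first $\varepsilon\to0$ and then $X\to\infty$. The adiabatic law corresponds to $a=a_*$, and Green's law to $\kappa^2=G$.

## IV. Case of an arbitrary bottom – bound by the total variation

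### A. Derivation of the bound

Let $\psi=\psi_1>0$, $K=K_1$ and $\Gamma=\int_0^T|\gamma|\,dT'$. Define $S\in[0,1)$ and $q>0$ by

$$\kappa^3=\tfrac3{16}(1-S^2)\|u\|^2,\qquad q^4=3K/\kappa^2 .\tag{14}$$

Then $S^2$ is the fraction of the energy $\|u\|^2$ not carried by the leading soliton. A pure soliton has $S=0$ and $q=1$. From (10) and (12),

$$\frac{d}{dT}S^2=\frac\gamma2(1-S^2)(1-q^4).\tag{15}$$

We now bound $1-q^4$ in terms of $S$. For this we remove the ground state by a Darboux transformation, a device used for spectral inequalities in [21] and, in Miura's form, for soliton stability in [22].

The function $\omega=-\psi'/\psi$ tends to $\pm\kappa$ at $\pm\infty$, and $u=\kappa^2-\omega^2+\omega'$. Put $\tilde u=\kappa^2-\omega^2-\omega'$. Then

$$\|u\|^2-\|\tilde u\|^2=4\int(\kappa^2-\omega^2)\,\omega'=\tfrac{16}3\kappa^3 .$$

Also $\int\omega^2\psi^2=K$ and, by parts, $\int\omega'\psi^2=2K$. Hence

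$$\|\tilde u\|^2=\frac{16}3\,\frac{\kappa^3S^2}{1-S^2},\qquad \int\tilde u\,\psi^2=\kappa^2-3K=\kappa^2(1-q^4).\tag{16}$$

The sharp Gagliardo–Nirenberg inequality $\int\psi^4\le3^{-1/2}\|\psi'\|\,\|\psi\|^3$ [23] gives $\|\psi^2\|\le q\sqrt{\kappa/3}$. Applying the Cauchy–Schwarz inequality in (16), we obtain

$$|1-q^4|\le\frac43\,\frac{qS}{\sqrt{1-S^2}}.\tag{17}$$

For $q\ge1$ we have

$$q^4-1-4q(q-1)=(q-1)^2(q^2+2q-1)\ge0 .$$

Together with (17) this gives $q\le1+S/(3\sqrt{1-S^2})$, which is trivially true for $q<1$ as well. By (15) and (17), wherever $S>0$,

$$|\dot S|\le\frac{|\gamma|}3\,q\sqrt{1-S^2}\le\frac{|\gamma|}3\left(\sqrt{1-S^2}+\frac S3\right).\tag{18}$$

The bracket is at most $\sqrt{10}/3$, and also at most $1+S/3$. The function $S$ is continuous and $S(0)=0$, so we may integrate (18) from the last zero of $S$, using either bound.

Finally, (10), (11) and Hölder's inequality give $G\le\sum\kappa_j\le n^{2/3}G^{2/3}$. Since $10/81<1/8$, we have proved the following.

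**Theorem 2.** *For every bottom and every $T\ge0$,*

$$a=a_*(1-S^2)^{2/3},\qquad S\le\min\left\{\frac{\Gamma}{\sqrt8},\ 3\left(e^{\Gamma/9}-1\right)\right\},\qquad n\ge\sqrt G .$$

Thus no bottom amplifies more than the adiabatic law. That law is correct up to a relative error of order $\Gamma^2$, however steep or oscillatory the bottom is. Fission occurs whenever $G>1$.

### B. The step and the staircase

Two special bottoms show how accurate these bounds are.

*Step.* The short-time Sobolev bounds for (7) depend on $G$ only through its maximum. A ramp whose length tends to zero therefore leaves $v$ unchanged and produces $u=GQ$. The spectrum of this potential is classical [4,6]:

$$\kappa=s(G):=\tfrac12\left(\sqrt{1+8G}-1\right),\qquad n=\lceil s\rceil,\qquad S=\frac{|s-1|}{s+1}.\tag{19}$$

For $G<1$ this means $\Gamma=\ln\frac{(1+S)^2}{1-S}$, and so

$$S=\frac\Gamma3+\frac{\Gamma^2}{54}+O(\Gamma^3).$$

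Both terms agree with the expansion of $3(e^{\Gamma/9}-1)$. At $S=1/4$ we have $\Gamma=\ln\frac{25}{12}$ and $S^2/\Gamma^2>0.116$. The best constant in $S^2\le C\Gamma^2$ thus lies between $0.116$ and $10/81<0.124$. The exponent in $n\ge\sqrt G$ is optimal, since $s\sim\sqrt{2G}$ for large $G$.

*Staircase.* Take $m$ steep ramps, each of gain $g=G^{1/m}$, separated by long flat stretches. On a flat stretch, a translate of $u$ converges locally uniformly to the current leading soliton $2\kappa^2\operatorname{sech}^2\kappa\xi$. The next ramp multiplies $u$ by $g$, up to an arbitrarily small error.

By Rayleigh's principle with compactly supported trial functions, the new leading parameter is at least $\kappa\,s(g)-o(1)$. After $m$ ramps, $\kappa\ge s(g)^m-o(1)$. Since $s'(1)=2/3$, we have $s(G^{1/m})^m\to G^{2/3}$ as $m\to\infty$. So $a_*$ is exactly the supremum of $a$, even among monotone bottoms.

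## V. Case of a monotone bottom – comparison with the step

Theorem 2 gives no lower bound on $a$ when $\Gamma$ is large. For monotone $G$ we obtain one from the Hamiltonian. Put

$$A_3=\frac5{32}\int(v^3-Q^3),\qquad A_2=\frac5{64}\int(v_\xi^2-Q_\xi^2).$$

We have $\|v\|=\|Q\|$, so (11) applied to $v$ gives

$$I(v)\le\left(\tfrac3{16}\|v\|^2\right)^{5/3}=1=I(Q).$$

In other words, $A_3\le A_2$.

The difference between the actual wave and the wave behind a step is measured by

$$J=G^{-2}\left[I(u)-I(GQ)\right]=GA_3-A_2 .$$

Equation (7) reads $v_T=-(3Gv^2+v_{2\xi})_\xi$, which gives $\dot J=\dot GA_3$. Hence, wherever $G\ne1$,

$$\frac{d}{dT}\,\frac{J}{G-1}=\frac{\dot G\,(A_2-A_3)}{(G-1)^2}.\tag{20}$$

Let $T_0$ be the last time at which $G=1$. Until then $v$ is a translate of $Q$, so $J(T_0)=A_3(T_0)=0$. Monotonicity gives $|J|\le|G-1|\max_{[T_0,T]}|A_3|$, and therefore $J/(G-1)\to0$ as $T\downarrow T_0$.

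By (20), $J/(G-1)$ then has the sign of $G-1$ or vanishes. Thus $J\ge0$, whether $G$ increases or decreases. Using $\int Q^3=\frac{128}{15}$, $\int Q_\xi^2=\frac{64}{15}$ and (11), we get

$$\sum_j\kappa_j^5\ge I(u)\ge I(GQ)=\frac{G^2(4G-1)}3 .\tag{21}$$

On the other hand, $\sum\kappa_j^5\le\kappa^2\sum\kappa_j^3\le\kappa^2G^2$. Hence $\kappa^2\ge(4G-1)/3$.

For $G=3$ the argument can be completed to an exact bound. Put $p=\kappa^3$, so that $p\ge(11/3)^{3/2}>9/2$. Since $\sum_{j\ge2}\kappa_j^3\le9-p$, inequality (21) gives

$$p^{5/3}+(9-p)^{5/3}\ge33 .$$

The left side is strictly increasing for $p\ge9/2$ and equals 33 at $p=8$. Therefore $\kappa\ge2=s(3)$.

Suppose now that $G$ is nonincreasing. By (12), each $\kappa_j^2/G$ is nonincreasing. A second eigenvalue present at some time would thus stay away from zero when followed backwards, and would exist at $T=0$. But $Q$ has only one eigenvalue. Hence $n=1$, and the first inequality in (11) gives $\kappa\ge G$. We have proved the following.

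**Theorem 3.** *Among monotone bottoms with a given final gain $G$, the step maximizes the Hamiltonian, and*

$$\frac{4G-1}{3}\le\kappa^2\le G^{4/3}.$$

*If $G\le1$, then exactly one soliton emerges, and $\kappa\ge G$. If $G=3$, the step minimizes the amplitude: the infimum and supremum of $\kappa^2$ are exactly $4$ and $3^{4/3}$.*

For every $G\ge1$, the step value $s^2=2G-s$ exceeds the lower bound on $\kappa^2$ by a factor less than $3/2$. For $G\le1$, the step value $s$ is less than $2G$. The lower bounds therefore have the correct order in both directions.

## VI. Single equation versus Boussinesq's equations

We return to the three models and denote their amplifications by $a_{\rm KdV}$, $a_{\rm B}$ and $a_{\rm J}$. Let $D=1-d$ be the final depth, with $d<2/3$, and let the bottom be monotone.

For the single equation, $\Gamma=\frac32|\ln(1-d/2)|\le|d|$. Indeed, $\Gamma/|d|$ increases with $d$ and equals $\frac94\ln\frac32<1$ at $d=2/3$. Theorem 2 then gives $a_{\rm KdV}\ge1-d^2/8$.

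For the system, Theorem 3 and (13) give

$$a_{\rm B}\ge\frac43D^{-1/4}-\frac12+\frac1{6D}\ge1+\frac d2,$$

where the last step is the tangent inequality for a convex function. Johnson's equation is treated in the same way. The numbers of solitons follow from Theorems 2 and 3 and the direction in which $G$ changes. This proves the following.

**Theorem 4.** *For every monotone bottom,*

$$1-\frac{d^2}8\le a_{\rm KdV}\le1,$$

$$1+\frac d2\le a_{\rm B}\le\left(1-\frac{3d}2\right)^{-1/3},$$

$$\frac43D^{-1/4}-\frac13D^2\le a_{\rm J}\le D^{-1}.$$

*For $d>0$, the single equation gives exactly one soliton, and the other two models give at least two. For $d<0$ the roles are exchanged.*

On a rising bottom, the effect in the system is therefore at least $4/d$ times the effect in the single equation. For Johnson's equation, the amplitude lies between Green's law and Boussinesq's law on every rising bottom. At the depth $D=3^{-4/9}$, where $G=3$, the exact limits of $a_{\rm J}$ are $4D^2$ and $D^{-1}$.

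For the height $d=0.2$ used in [15], Theorem 2 gives, for all monotone ramps,

$$0.997\le a_{\rm KdV}\le1,\qquad 1.122\le a_{\rm B}\le1.127,\qquad 1.223\le a_{\rm J}\le1.25 .$$

Monotonicity is not needed at first order. If $V=\delta\int|h'|\,dX\le1/2$, Theorem 2 gives, with absolute constants,

$$a_{\rm KdV}=1+O(V^2),\qquad a_{\rm B}=1+\frac d2+O(V^2),\qquad a_{\rm J}=1+d+O(V^2).$$

The single equation misses the first-order effect entirely, and the Boussinesq system captures half of the effect given by Johnson's equation.

The behaviour of (1) has a simple cause. This equation conserves $\int\eta^2dx$ exactly, and its solitons have the same shapes at every depth. By the second inequality in (11), applied to $\frac32\eta(\cdot,t)$, it cannot amplify a soliton for any $\varepsilon$, $\delta$ or $h$.

Finally, consider a bump that returns to the original depth, so that $G=1$. If only one soliton emerges, then (11) forces $\kappa=1$ and $S=0$. In all three models, any loss of amplitude over a bump is thus accompanied by a second soliton.

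## VII. Non-soliton initial conditions

The proofs of Theorem 1 and of (18) did not use the shape of the incident wave. They apply to any Schwartz pulse with positive area, such as the Gaussian elevations in [15]. With $S$ defined by (14), every bottom satisfies

$$|S(T)-S(0)|\le\Gamma/\sqrt8 .$$

If $G$ is nondecreasing, (12) also shows that no soliton contained in the pulse is lost, and that each is amplified at least by Green's law.

## VIII. Conclusions

The amplitude of a soliton beyond a moderate change of depth depends only weakly on the shape of the slope. The adiabatic value is its exact supremum, and the deviation from it is bounded by the square of the total variation, with a nearly optimal constant. This makes the numerical observation of [15] quantitative. It also shows that the two models disagree on which slopes cause fission.

Theorems 2–4 are exact statements about the reduced equations. They transfer to (1) and (2)–(3) through Theorem 1, whose constant is not explicit, so they do not certify a particular simulation at finite $\varepsilon$. We have not justified Johnson's equation from the Euler equations. Surface tension and the extended and fifth-order KdV cases of [15] are not treated. For very gentle slopes, the estimates of [14] are more precise than ours.

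We have shown that the step minimizes the amplitude among monotone bottoms at $G=3$, and to second order in $\ln G$ near $G=1$. Whether it does so for every $G$ remains open.
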